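\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\quad\rule{4pt}{8pt}\bigbreak}
\newcommand{\eps}{\varepsilon}

\title{A short proof that paths approach Erd\H{o}s-Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved that an $n$-vertex graph with a fixed path excluded as an induced subgraph has a clique or stable set of size $2^{(\log n)^{1-o(1)}}$, and that R\"odl's theorem holds for these graphs with a nearly polynomial bound. Polynomial bounds have since been obtained by longer arguments. We give a short proof of both near-polynomial statements, quoting nothing but Ramsey's theorem. It needs no separate treatment of sparse and dense graphs, and with one small change it extends from paths to all chains.
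\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, we call $G$ {\em $H$-free} when none of its induced subgraphs is isomorphic to $H$. Erd\H{o}s and Hajnal~\cite{EH77,EH89} predicted that excluding $H$ forces a large clique or stable set:

\begin{thm}\label{conj}
{\bf Conjecture:} If $H$ is a graph, then for some $c>0$, all $H$-free graphs $G$ contain a clique or stable set with at least $|G|^c$ vertices.
\end{thm}

They proved this with $2^{c\sqrt{\log |G|}}$ in place of $|G|^c$, and Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} raised the bound to $2^{c\sqrt{\log |G|\log\log |G|}}$. For paths, Nguyen, Scott and Seymour~\cite{NSS5} came much closer to the conjecture:

\begin{thm}\label{nearEH}
Fix a path $P$. Then each $P$-free graph on $n$ vertices contains a clique or stable set with at least $2^{(\log n)^{1-o(1)}}$ vertices.
\end{thm}

They derived this from a theorem about sparse and dense subsets. Call $S\subseteq V(G)$ {\em $\eps$-restricted} if $G[S]$ or its complement has maximum degree at most $\eps|S|$. R\"odl~\cite{Rodl} showed that $H$-free graphs $G$ have $\eps$-restricted sets of size at least $\delta|G|$, where $\delta>0$ depends only on $H$ and $\eps$. Fox and Sudakov~\cite{FS} conjectured that $\delta$ can be a power of $\eps$. The main theorem of~\cite{NSS5} nearly achieves this for paths:

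\begin{thm}\label{main}
Let $P$ be a path and let $\eta>0$. There is a constant $c>0$ such that, whenever $G$ is $P$-free and $0<\eps\le 1/2$, some $\eps$-restricted subset of $V(G)$ has size at least
$$\eps^{c(\log\frac1\eps)^{\eta}}|G|.$$
\end{thm}

Our purpose is to give a simpler proof of \ref{nearEH} and \ref{main}. The earlier routes are as follows.
\begin{itemize}
\item The proof in~\cite{NSS5} has one lemma for sparse graphs and a more delicate one for dense graphs. These are combined, through a transference theorem from~\cite{BNSS}, in an induction that starts from a lemma of~\cite{FS}.
\item Nguyen~\cite{Nguyen}, and independently Huang, Zhou and Zhou~\cite{HZZ}, recently proved \ref{conj} for all paths. By a theorem of Buci\'c, Fox and Pham~\cite{BFP}, this gives \ref{main} even with $\eta=0$. Both papers draw on R\"odl's theorem, the comb lemma of~\cite{CSSS}, and iterative sparsification as developed for the five-vertex path in~\cite{NSS7}. (A further proof, by a team at Google Research and DeepMind, is reported in~\cite{Nguyen}; we have not examined it.)
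\item One of the two key lemmas of~\cite{Nguyen} provides many large sets, every two of which are nearly complete or nearly anticomplete to each other. Nguyen points out that such a statement already yields \ref{nearEH}, by an argument of Fox, Pach and Suk~\cite{FPS}.
\end{itemize}

We do not recover the polynomial bounds. Our point is that for \ref{main}, a weak, one-sided form of Nguyen's lemma is enough, and that this form (\ref{split} below) follows directly from two extremal choices. None of the tools just listed is needed.

Several ideas in the proof have appeared before. Lengthening an induced path by a vertex with both neighbours and non-neighbours in a set is the path argument of Gy\'arf\'as~\cite{Gyarfas}, versions of which are used in~\cite{NSS5,Nguyen}. The closest relative of \ref{split} that we know is in~\cite[Section~2]{P7}. There a similar one-sided structure is found in path-free graphs, with chromatic number in place of cardinality, by what appears to be a similar splitting process; so we claim no priority for that idea. Assembling a stable set from pieces of sparsely joined sets goes back to~\cite{EH89}. Applying the inductive bound twice, once to a transversal of the sets and once inside each of them, is taken from~\cite{FPS}.

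Section~\ref{sec:blockades} reduces \ref{nearEH} and \ref{main} to two statements, which are proved in sections~\ref{sec:split} and~\ref{sec:grow}. Section~\ref{sec:remarks} extends the result to chains. Graphs are finite and simple, and logarithms are binary. We write $|G|$ for the number of vertices of $G$, and $\alpha(G)$ and $\omega(G)$ for the sizes of its largest stable set and clique.

\section{Blockades}\label{sec:blockades}

Until section~\ref{sec:remarks}, $P$ is the path with $k$ vertices. We assume $k\ge2$, since the case $k=1$ is trivial.

A {\em blockade} is a sequence $(B_1,\ldots,B_m)$ of disjoint nonempty sets of vertices, called {\em blocks}. It has {\em length} $m$ and {\em width} $\min_i|B_i|$. A vertex $v\notin B$ is {\em $x$-sparse} to $B$ if it has at most $x|B|$ neighbours in $B$, is {\em $(1-x)$-dense} to $B$ if it has at most $x|B|$ non-neighbours in $B$, and is {\em $x$-mixed} on $B$ if neither holds. We call a blockade
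\begin{itemize}
\item {\em $x$-sparse} if, for all $i<j$, each vertex of $B_i$ is $x$-sparse to $B_j$;
\item {\em $(1-x)$-dense} if, for all $i<j$, each vertex of $B_i$ is $(1-x)$-dense to $B_j$;
\item {\em $x$-restricted} if it is $x$-sparse or $(1-x)$-dense; and
\item {\em $x$-unmixed} if, for all $i<j$, no vertex of $B_i$ is $x$-mixed on $B_j$.
\end{itemize}
The last condition is weak: different vertices of $B_i$ may behave in opposite ways towards $B_j$, and nothing is asked of the vertices of $B_j$ towards $B_i$.

For an integer $s\ge0$, let $R(s)$ be the least positive integer such that every $P$-free graph $G$ with $|G|\ge R(s)$ satisfies $\alpha(G)\omega(G)\ge2^s$. It exists by Ramsey's theorem. The function $R$ is nondecreasing, and $R(0)=1$. We will prove the following two statements, the second by means of the first.

\begin{thm}\label{blockade}
Let $u\ge1$ be an integer, let $L=R(4u)$, and let $0<x\le1/2$. Every $P$-free graph $G$ with $|G|\ge L$ has an $x$-restricted blockade of length $2^u$ and width at least $(x/L)^{4k}|G|$.
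\end{thm}

\begin{thm}\label{ramsey}
For each $\eta>0$ there exists $C>0$ such that $\log R(s)\le Cs^{1+\eta}$ for all integers $s\ge0$.
\end{thm}

By \ref{ramsey}, a $P$-free graph on $n$ vertices has a clique or stable set of size at least $2^{s/2}$, where $s=\lfloor(C^{-1}\log n)^{1/(1+\eta)}\rfloor$. Since $\eta>0$ is arbitrary, \ref{nearEH} follows. The deduction of \ref{main} is not much longer.

\bigskip
\noindent{\bf Proof of \ref{main}, assuming \ref{blockade} and \ref{ramsey}.}\ \
Put $u=\lceil\log(8/\eps)\rceil$, $t=2^u$, $L=R(4u)$ and $\delta=(tL)^{-4k}$. Let $C$ be as in \ref{ramsey}. Since $u\le5\log\frac1\eps$,
$$\log\tfrac1\delta=4k(u+\log L)\le4k(1+C)(4u)^{1+\eta}\le c\left(\log\tfrac1\eps\right)^{1+\eta},$$
where $c=4k(1+C)20^{1+\eta}$. So it is enough to find an $\eps$-restricted set of size at least $\delta|G|$. If $|G|<L$, a set of at most one vertex will do. Otherwise \ref{blockade} gives a $(1/t)$-restricted blockade $(B_1,\ldots,B_t)$ of width $m\ge\delta|G|$. We assume that it is $(1/t)$-sparse; in the other case, what follows is applied to the complement of $G$.

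Choose $m$ vertices from each block, uniformly and independently for different blocks, and let $U$ be the set of all $tm$ chosen vertices. The expected number of edges of $G[U]$ is at most
$$t\binom m2+\binom t2\frac{m^2}{t}\le tm^2,$$
so for some choice $G[U]$ has average degree at most $2m$. Let $S$ be the set of vertices with degree at most $4m$ in $G[U]$. Then $|S|\ge tm/2\ge4m/\eps$. Hence $S$ is $\eps$-restricted, and $|S|\ge m\ge\delta|G|$. This proves \ref{main}.~\bbox

\section{Splitting blocks}\label{sec:split}

The next lemma is the only place where it matters that $P$ is a path. Suppose that a vertex splits a set into its neighbours and its non-neighbours. Any induced path that starts in the first part and continues in the second can be lengthened by that vertex. So the paths between the two parts are shorter than the paths available to the vertex, and this gain cannot be repeated more than $k$ times.

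\begin{thm}\label{split}
Let $L\ge2$ be an integer and let $0<x\le1/2$. Every $P$-free graph $G$ with $|G|\ge L$ has an $x$-unmixed blockade of length $L$ and width at least $(x/L)^k|G|$.
\end{thm}

\Proof
For $1\le r\le k$, call a blockade $(B_1,\ldots,B_m)$ {\em $r$-free} if, for all $i<j$, no induced path with $r$ vertices has its first vertex in $B_i$ and all its other vertices in $B_j$. Put
$$w_r=(x/L)^{k-r}\lfloor|G|/L\rfloor.$$
Every blockade in $G$ is $k$-free. So we may choose $r\ge1$ minimum such that there is an $r$-free blockade $(B_1,\ldots,B_L)$ of width at least $w_r$. A vertex of $B_1$ forms a one-vertex path, so $r\ge2$.

\bigskip
\noindent(1) {\em Each $B_j$ has a subset $D_j$ with $|D_j|\ge|B_j|/L$, on which no vertex of $B_1\cup\cdots\cup B_{j-1}$ is $x$-mixed.}

\bigskip
\noindent Choose an $(r-1)$-free blockade with union $B_j$ and width at least $x|B_j|/L$, of maximum length. (The one-term blockade $(B_j)$ is a candidate.) Since $x|B_j|/L\ge w_{r-1}$, the minimality of $r$ implies that its length is less than $L$. Hence it has a block $D_j$ with $|D_j|\ge|B_j|/L$.

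Suppose that $v\in B_i$ is $x$-mixed on $D_j$, where $i<j$. Let $X$ and $Y$ be the sets of neighbours and non-neighbours of $v$ in $D_j$; both have size more than $x|B_j|/L$. No induced path with $r-1$ vertices has its first vertex in $X$ and the others in $Y$, for adding $v$ at its start would contradict that $(B_1,\ldots,B_L)$ is $r$-free. Now replace the block $D_j$ by the two consecutive blocks $X,Y$. Every pair of blocks other than $(X,Y)$ inherits the required property from the old blockade, so the new blockade is $(r-1)$-free. This contradicts the maximality of the length, and proves (1).

\bigskip
By (1), the blockade $(D_1,\ldots,D_L)$ is $x$-unmixed. Its width is at least
$$\frac{w_2}{L}\ge\left(\frac xL\right)^{k-2}\frac{|G|}{2L^2}\ge\left(\frac xL\right)^k|G|.$$
This proves \ref{split}.~\bbox

To turn an unmixed blockade into a restricted one, we look for a clique or stable set in a random transversal. This gives \ref{blockade}, stated again here for convenience.

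\begin{thm}\label{blockade2}
Let $u\ge1$ be an integer, let $L=R(4u)$, and let $0<x\le1/2$. Every $P$-free graph $G$ with $|G|\ge L$ has an $x$-restricted blockade of length $2^u$ and width at least $(x/L)^{4k}|G|$.
\end{thm}

\Proof
Put $t=2^u\ge2$ and $y=x/L^2$. By the definition of $L$, any $L$ vertices of $G$ include a clique or stable set of size $t^2\ge2t$. In particular $L\ge4$. By \ref{split}, there is a $y$-unmixed blockade $(B_1,\ldots,B_L)$ of width at least $(x/L^3)^k|G|$.

Choose $v_i\in B_i$ for $1\le i\le L$, uniformly and independently. Call the choice {\em typical} if, for all $i<j$, the vertex $v_i$ is $(1-y)$-dense to $B_j$ when $v_i,v_j$ are adjacent, and $y$-sparse to $B_j$ when they are not. Whatever $v_i$ is, the pair $i<j$ violates this with probability at most $y$. So the choice is typical with probability at least $1-\binom L2y\ge1/2$.

For every choice, some $2t$ of the vertices $v_i$ form a clique or stable set. There are $2\binom{L}{2t}\le L^{2t}/2$ ways to specify their indices and which of the two they form. So we may fix a set $I$ of $2t$ indices such that, with probability at least $L^{-2t}$, the choice is typical and $\{v_i:i\in I\}$ is stable. (If it is a clique instead, exchange adjacency and non-adjacency below.)

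For $i\in I$, let $A_i$ be the set of vertices of $B_i$ that are $y$-sparse to $B_j$ for all $j\in I$ with $j>i$. The event just described implies that $v_i\in A_i$ for all $i\in I$. By independence,
$$\prod_{i\in I}\frac{|A_i|}{|B_i|}\ge L^{-2t}.$$
No factor exceeds $1$, so at least $t$ of the $2t$ factors are at least $L^{-2}$. Take $t$ of the corresponding sets $A_i$, in their natural order. If $A_i,A_j$ are two of them and $i<j$, then each vertex of $A_i$ has at most $y|B_j|\le x|A_j|$ neighbours in $A_j$. So they form an $x$-sparse blockade. Its width is at least $x^kL^{-3k-2}|G|\ge(x/L)^{4k}|G|$, because $k\ge2$. This proves \ref{blockade2}.~\bbox

\section{Growing cliques and stable sets}\label{sec:grow}

When $x$ is small enough, an $x$-restricted blockade of length $t$ multiplies the product $\alpha\omega$ by $t$. This gives a recurrence for $R$, from which we obtain \ref{ramsey}:

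\begin{thm}\label{ramsey2}
For each $\eta>0$ there exists $C>0$ such that $\log R(s)\le Cs^{1+\eta}$ for all integers $s\ge0$.
\end{thm}

\Proof
Write $F(s)=\log R(s)$.

\bigskip
\noindent(1) {\em If $s,u$ are integers with $1\le u\le s$, then $F(s)\le F(s-u)+4kF(4u)+9ks$.}

\bigskip
\noindent Put $t=2^u$, $L=R(4u)$ and $x=2^{-s-1}$. We will show that
$$R(s)\le2(L/x)^{4k}R(s-u);$$
taking logarithms then gives (1), since $1+4k(s+1)\le9ks$. Suppose that $G$ is $P$-free, with $|G|\ge2(L/x)^{4k}R(s-u)$ and $\alpha(G)\omega(G)<2^s$. By \ref{blockade}, $G$ has an $x$-restricted blockade $(B_1,\ldots,B_t)$ of width at least $2R(s-u)$. We assume that it is $x$-sparse; in the other case, exchange the roles of stable sets and cliques.

We choose sets $S_j\subseteq B_j$ for $j=1,\ldots,t$ in turn, each of size at least $2^{s-u}/\omega(G)$, keeping their union stable. When $S_j$ is to be chosen, the set $S_1\cup\cdots\cup S_{j-1}$ has at most $\alpha(G)<2^s$ vertices. So at most $2^sx|B_j|=|B_j|/2$ vertices of $B_j$ have a neighbour in it. The other vertices of $B_j$ induce a graph $G'$ with $|G'|\ge R(s-u)$. Hence
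$$\alpha(G')\ge2^{s-u}/\omega(G')\ge2^{s-u}/\omega(G),$$
and we take $S_j$ to be a largest stable set of $G'$. At the end we have $\alpha(G)\ge t2^{s-u}/\omega(G)=2^s/\omega(G)$, a contradiction. This proves (1).

\bigskip
Choose an integer $q\ge5$ with $16k(4/q)^\eta\le1/2$, and let $C=\max(F(q),36kq)$. We show by induction on $s$ that $F(s)\le Cs^{1+\eta}$. This holds for $s\le q$, because $F(0)=0$ and $F$ is nondecreasing. Let $s>q$ and put $u=\lfloor s/q\rfloor$. Then $s/(2q)\le u\le s/q$, and both $s-u$ and $4u$ are less than $s$. The three terms in (1) therefore satisfy
\begin{align*}
F(s-u)&\le C(s-u)s^\eta,\\
4kF(4u)&\le16kCu(4s/q)^\eta\le Cus^\eta/2,\\
9ks&\le18kqu\le Cus^\eta/2.
\end{align*}
Their sum is at most $Cs^{1+\eta}$. This proves \ref{ramsey2}, and completes the proofs of \ref{nearEH} and \ref{main}.~\bbox

\section{Concluding remarks}\label{sec:remarks}

In the proof of \ref{split} we placed the neighbours of $v$ before its non-neighbours. The opposite order is equally available, and the choice may depend on $r$. Following Chudnovsky, Kim, Oum and Seymour~\cite{CKOS}, call a graph $H$ a {\em chain} if its vertices can be listed as $h_1,\ldots,h_k$ so that, for $2\le r\le k$, the vertex $h_{r-1}$ is the only neighbour or the only non-neighbour of $h_r$ in $\{h_1,\ldots,h_{r-1}\}$. Paths and their complements are the two extreme cases. As far as we know, the following is new.

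\begin{thm}\label{chains}
Statements \ref{nearEH} and \ref{main} remain true when $P$ is replaced by any chain $H$.
\end{thm}

\Proof
Only the proof of \ref{split} needs to change. Call a blockade $r$-free if, for all $i<j$, there is no induced copy of $H[\{h_1,\ldots,h_r\}]$ with $h_r$ in $B_i$ and $h_1,\ldots,h_{r-1}$ in $B_j$. As before, every blockade in an $H$-free graph is $k$-free, and no blockade of length at least two is $1$-free. In step (1), replace $D_j$ by $X,Y$ if $h_{r-1}$ is the only neighbour of $h_r$ in $\{h_1,\ldots,h_{r-1}\}$, and by $Y,X$ otherwise. Any copy of $H[\{h_1,\ldots,h_{r-1}\}]$ with $h_{r-1}$ in the first new block and its other vertices in the second would extend to a forbidden copy, with $v$ playing the role of $h_r$. So the new blockade is $(r-1)$-free, and the rest of the proof is unchanged. This proves \ref{chains}.~\bbox

The argument stops short of a polynomial bound because of the term $4kF(4u)$ in the recurrence of section~\ref{sec:grow}: with a linear bound on $F$, this term outweighs the gain from replacing $s$ by $s-u$. For paths, the polynomial bound is supplied by~\cite{HZZ,Nguyen}. We do not know whether every chain satisfies \ref{conj}.

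\end{document}
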